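\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}
\title[Return words and measures of full dimension]{Return words and measures of full dimension for some expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yayama's theorems on the compensation functions and equilibrium states that describe measures of full Hausdorff dimension on certain nonconformal carpets. The equilibrium state is built by concatenating independent return words with an explicit distribution, and its properties are read from this description. One argument covers fibres of zero and of positive entropy. It also gives exactness without Yayama's additional hypothesis, and the Bernoulli property without the Gibbs property.
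\end{abstract}
\maketitle

\section{Introduction}
Which invariant measures carry the full Hausdorff dimension of a compact invariant set of an expanding map, and how random are they? Consider the map $(x,y)\mapsto(lx,my)$ of the torus, for integers $l>m\geq2$. Bedford \cite{B} and McMullen \cite{Mc} computed the dimension of the invariant carpets coded by full shifts. For a carpet coded by a shift of finite type $X$, the vertical digits define a factor map $\pi:X\to Y$, and the task is to maximize $h_\mu+\alpha h_{\pi\mu}$ with $\alpha=\log_ml-1$ (see \cite{GP}). When $\pi$ has a saturated compensation function $G\circ\pi$, Shin \cite{S} identified the maximizers with the equilibrium states of $\tau G\circ\pi$, where $\tau=\alpha/(\alpha+1)$.

The main results of Yayama \cite[Theorems 3.1 and 4.1]{Y} concern the case where $Y$ has two symbols and the symbol $1$ has a single preimage. Under a ratio condition they give $G$, uniqueness of the equilibrium state and a criterion for it to be Gibbs. Under further hypotheses they give exactness and the Bernoulli property. The proof checks a criterion of Walters \cite{Wcom} by a case analysis. It then draws on the relative variational principle, Shin's results, the uniqueness theorem of Petersen, Quas and Shin \cite{PQS}, and the theories of grid functions, $g$-measures and the Bowen class.

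Later work went toward greater generality, through subadditive potentials. Yayama \cite{Y2} constructed measurable compensation functions, and Feng \cite{F} proved that the maximizer is unique whenever $X$ has weak specification. For the Bernoulli property of related subadditive equilibrium states, see Morris \cite{Mo} and Call and Park \cite{CP}.

In this paper we prove both of Yayama's theorems without any of these tools. We cut a sequence at its $1$'s. The sum of $G\circ\pi$ over a piece is minus the logarithm of the number of possible pieces of that length. The compensation property and uniqueness then follow from two elementary entropy inequalities. Beyond basic facts on entropy and nonnegative matrices, we use only the three classical theorems recalled in Section \ref{bg}.

The first-return method is not new. Renewal equations for potentials of this shape go back to Hofbauer \cite{H}. Petersen, Quas and Shin \cite[Example 1]{PQS} lifted Markov measures by spreading mass equally over return words, as we do in Section \ref{pfa}. Uniqueness proofs by inducing are given for H\"older potentials by Kucherenko, Schmoll and Wolf \cite{KSW} and by Haydarov, Kadyrov, Makhmudov and Mamayusupov \cite{HKMM}; the entropy comparison in Section \ref{pfb} is the one used in \cite{HKMM}. Series like (\ref{renewal}) occur in the dimension formulas of Kenyon and Peres \cite[Example 4.2]{KP} and Alibabaei \cite{Al}. Our contribution is to obtain all of Yayama's conclusions in this way, directly on $X$. The function $G$ need not be H\"older, and a word count (Lemma \ref{count}) takes the place of regularity.

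Section \ref{main} contains the theorem and its proof, and Section \ref{ex} returns to the first example of \cite{Y}.

\section{Background}\label{bg}
We write $\sigma$ for the shift, $[u]$ for the cylinder of a word $u$, $|u|$ for its length, and $S_nf=\sum_{k<n}f\circ\sigma^k$. The notation $s\asymp t$ means that $s/t$ stays between two positive constants. Measures are invariant probability measures, and we use the same letter for a measure and its two-sided natural extension.

The \emph{pressure} of $f\in C(X)$ is $P_X(f)=\sup_\eta(h_\eta+\int f\,d\eta)$, and a maximizing measure is an \emph{equilibrium state}. By ergodic decomposition \cite[Theorem 8.4]{W}, it is enough to consider ergodic measures, both in computing $P_X(f)$ and in proving uniqueness. A measure $\mu$ is \emph{Gibbs} for $f$ if, for some constant $P$,
$$\mu[x_0\cdots x_{n-1}]\asymp e^{-nP+S_nf(x)}\qquad(x\in X,\ n\geq1).$$
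Given a factor map $\pi:X\to Y$, a function $F\in C(X)$ is a \emph{compensation function} if $P_X(F+\phi\circ\pi)=P_Y(\phi)$ for every $\phi\in C(Y)$. It is \emph{saturated} if $F=G\circ\pi$ with $G\in C(Y)$.

Let $\eta$ be an ergodic measure on $\{1,\dots,r\}^\N$ with $\eta[1]>0$. Almost every two-sided point of $[1]$ has the form
$$\cdots1w_{-1}\,.\,1w_0\,1w_1\cdots,$$
where the $w_k$ are words, possibly empty, that avoid $1$. We call $\w=(w_k)$, under $\eta(\,\cdot\mid[1])$, the \emph{return process} of $\eta$. We write $\E$ for expectation under this conditional measure, $H$ for Shannon entropy, and $h(\w)=\lim_k H(w_1,\dots,w_k)/k$. Kakutani's tower construction and the formulas of Kac and Abramov take the following form.

\begin{theorem}\cite{Ab,P}\label{induce}
Passing to the return process is a bijection from the ergodic measures $\eta$ with $\eta[1]>0$ onto the laws of stationary ergodic processes of words avoiding $1$ with $\E|w_0|<\infty$. For continuous $f$,
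\begin{equation}\label{KA}
h_\eta+\int f\,d\eta=\eta[1]\,\bigl(h(\w)+\E\, S_{|w_0|+1}f\bigr).
\end{equation}
\end{theorem}

We also use the elementary bound
\begin{equation}\label{jensen}
h(\w)\leq H(w_0)\leq-\E\log p(w_0),
\end{equation}
valid for any probability vector $p$. When the right side is finite, the two ends are equal exactly when the $w_k$ are independent with law $p$. Taking $p(w)$ proportional to $r^{-|w|}$ shows that $H(w_0)<\infty$ for every return process.

\begin{theorem}\cite[Section 5.6]{D}\label{markov}
If $Q$ is an irreducible aperiodic stochastic matrix on a countable set, with stationary probability vector $q$, then $\sum_{s'}|Q^k(s,s')-q(s')|\to0$ as $k\to\infty$, for every state $s$.
\end{theorem}

\begin{theorem}\cite{FO}\label{wb}
Let $\mu$ be a measure on a two-sided shift over a finite alphabet. Suppose that $\sum_{C,D}|\mu(C\cap D)-\mu(C)\mu(D)|\to0$ as $k\to\infty$, uniformly in $n$, where $C$ and $D$ run over the cylinders on the coordinates $[-n,0]$ and $[k,k+n]$. Then $(\sigma,\mu)$ is isomorphic to a Bernoulli system.
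\end{theorem}

\section{Main Result}\label{main}
We keep the setting, the convention and the function $G$ of \cite{Y}, except that $Y$ need not be of finite type.

\medskip
\noindent\textbf{\underline{Setting (A)}} Let $X\subset\{1,\dots,r\}^\N$, $r\geq3$, be a topologically mixing shift of finite type, given by a primitive $0$--$1$ matrix $A$. The one-block map $\pi$ sends $1$ to $1$ and all other symbols to $2$, and $Y=\pi(X)$. Deleting the first row and column of $A$ leaves a matrix $B$, which defines the subshift $X_B=\pi^{-1}\{2^\infty\}$. Fix $0\leq\tau<1$.

\medskip
\noindent\textbf{Convention:} A \emph{return word} is a word $w$ avoiding $1$, possibly empty, such that $1w1$ is allowable in $X$. Let $N_n$ be the number of return words of length $n$, and let $c_n=\max(N_n,1)$. Thus $c_0=1$, and $c_n$ is the number written $|\pi^{-1}[12^n1]|$ in \cite{Y}.

\medskip
Define $G:Y\to\R$ by
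$$G(y)=\begin{cases}
0&\text{if }y\in[1],\\
\log(c_{n-1}/c_n)&\text{if }y\in[2^n1],\ n\geq1,\\
-\htop(X_B)&\text{if }y=2^\infty.
\end{cases}$$

\begin{theorem}\label{thm}
Assume Setting (A).
\begin{enumerate}
\item[(1)] If $B$ is nilpotent, then $G\circ\pi$ is a locally constant compensation function.
\item[(2)] Suppose that $B$ is not nilpotent and that $c_{n-1}/c_n\to1/a$ for some $a\geq1$. Then $\htop(X_B)=\log a$, and the following hold.
\begin{enumerate}
\item[(a)] $G$ is continuous and $G\circ\pi$ is a compensation function.
\item[(b)] The function $\varphi=\tau G\circ\pi$ has exactly one equilibrium state $\mu$.
\item[(c)] The endomorphism $(\sigma,\mu)$ is exact, and so strongly mixing.
\item[(d)] If $\tau>0$, then $\mu$ is Gibbs if and only if $c_n\asymp a^n$. If $\tau=0$, then $\mu$ is always Gibbs.
\item[(e)] The natural extension of $(\sigma,\mu)$ is Bernoulli.
\item[(f)] If $B$ is irreducible, then $\mu$ is Gibbs.
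\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remarks}
1. Part (1) and the case $a=1$ give \cite[Theorem 3.1]{Y}; there $c_n\asymp a^n$ means $\sup_nc_n<\infty$. The case $a>1$ gives \cite[Theorem 4.1]{Y}. In those theorems (c) is subject to a further hypothesis, Condition [C], and (e) is subject to $\mu$ being Gibbs.

2. The criterion in (d) is stated in \cite{Y} for $\tau=0$ as well. That value has to be excepted, as Example \ref{example} shows. It does not arise for carpets.

3. In (d), ``Gibbs'' may mean Gibbs for $\varphi$ or Gibbs for some continuous function. The proof covers both readings.
\end{remarks}

Three observations are used below. First, since $X$ has memory one, any sequence of return words separated by $1$'s belongs to $X$. Second, $G$ telescopes: for each return word $w$,
\begin{equation}\label{tel}
S_{|w|+1}(G\circ\pi)=-\log c_{|w|}\quad\text{on }[1w1].
\end{equation}
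Third, return words are plentiful. Let $b_n$ be the number of allowable words of length $n\geq1$ that avoid $1$, which is the sum of the entries of $B^{n-1}$.

\begin{lemma}\label{count}
Under the hypotheses of (2), $c_n\asymp b_n$ and $B$ has spectral radius $a$, so that $\htop(X_B)=\log a$. Moreover, $N_n/a^n$ does not tend to $0$.
\end{lemma}
\begin{proof}
Take a word counted by $b_n$. Shortest paths from $1$ to its first letter and from its last letter to $1$ extend it to a return word, adding $i<r$ letters on the left and $j<r$ on the right. The return word and $(i,j)$ determine the original word. Hence
\begin{equation}\label{sandwich}
N_n\leq b_n\leq\sum_{0\leq i,j<r}N_{n+i+j}.
\end{equation}
Since $b_n\geq1$ and the ratios $c_{n+1}/c_n$ are bounded, $c_n\asymp b_n$. Taking $n$th roots shows that the spectral radius is $a$. Therefore $b_n\geq a^{n-1}$, and (\ref{sandwich}) gives the last assertion.
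\end{proof}

\subsection{Proof of (2)(a) and (1)}\label{pfa}
In case (1), finitely many of the cylinders $[2^n1]$, $n\geq0$, cover $Y$, so $G$ is locally constant. In case (2), $G$ is locally constant away from $2^\infty$, and it is continuous at $2^\infty$ because $\htop(X_B)=\log a$. We claim that for every ergodic $\nu$ on $Y$,
\begin{equation}\label{fibre}
\max\Bigl\{h_\eta+\int G\circ\pi\,d\eta:\ \eta\text{ ergodic on }X,\ \pi\eta=\nu\Bigr\}=h_\nu.
\end{equation}
Adding $\int\phi\,d\nu$ and taking the supremum over $\nu$ then gives $P_X(G\circ\pi+\phi\circ\pi)=P_Y(\phi)$.

If $\nu[1]=0$, then $\nu$ is the point mass at $2^\infty$. Its lifts are the measures on $X_B$, whose largest entropy is $-G(2^\infty)$. Both sides of (\ref{fibre}) are $0$.

Let $\nu[1]>0$, and write the return process of $\nu$ as $(2^{n_k})$. An ergodic lift $\eta$ has $\eta[1]=\nu[1]$, and its return words have lengths $|w_k|=n_k$. Given its length, $w_k$ has $c_{n_k}$ possible values, so
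\begin{equation}\label{lift}
H(w_1,\dots,w_k)-k\,\E\log c_{n_0}\leq H(n_1,\dots,n_k).
\end{equation}
Divide by $k$ and let $k\to\infty$. By (\ref{KA}) and (\ref{tel}), we get $h_\eta+\int G\circ\pi\,d\eta\leq h_\nu$.

Equality holds in (\ref{lift}) if, given $(n_k)$, we choose the $w_k$ independently and uniformly among the return words of length $n_k$. This process is a factor of the product of the ergodic process $(n_k)$ with an i.i.d.\ process, so it is ergodic. By Theorem \ref{induce} it comes from an ergodic lift of $\nu$. This proves (\ref{fibre}).

\subsection{Proof of (2)(b)}\label{pfb}
The series $\sum_nN_n^{1-\tau}t^{-n-1}$ converges for $t>a^{1-\tau}$, since $c_n^{1/n}\to a$. It diverges at $t=a^{1-\tau}$ by Lemma \ref{count}. Its sum therefore decreases continuously from $\infty$ to $0$ on $(a^{1-\tau},\infty)$, and there is a unique $\lambda>a^{1-\tau}$ with
\begin{equation}\label{renewal}
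\sum_{n\geq0}N_n^{1-\tau}\lambda^{-n-1}=1.
\end{equation}
Thus
$$p(w)=c_{|w|}^{-\tau}\,\lambda^{-|w|-1}$$
is a probability vector on the return words. Its mean length is finite, because the terms of (\ref{renewal}) decay exponentially. Let $\mu$ be the ergodic measure on $X$ whose return words are independent with law $p$.

By (\ref{tel}),
\begin{equation}\label{logp}
S_{|w|+1}(\varphi-\log\lambda)=\log p(w)\quad\text{on }[1w1].
\end{equation}
Let $\eta$ be ergodic on $X$. If $\eta[1]>0$, then (\ref{KA}) and (\ref{jensen}) give
$$h_\eta+\int\varphi\,d\eta-\log\lambda=\eta[1]\,\bigl(h(\w)+\E\log p(w_0)\bigr)\leq0,$$
with equality if and only if $\eta=\mu$. If $\eta[1]=0$, then $\eta$ lives on $X_B$, and
$$h_\eta+\int\varphi\,d\eta\leq(1-\tau)\log a<\log\lambda.$$
Hence $P_X(\varphi)=\log\lambda>0$, and $\mu$ is the only equilibrium state.

\subsection{Proof of (2)(d) and (f)}
By independence and (\ref{logp}),
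\begin{equation}\label{cyl}
\mu[z_0\cdots z_k]=\mu[1]\,\lambda^{-k}e^{S_k\varphi(z)}\qquad\text{if }z\in X\text{ and }z_0=z_k=1.
\end{equation}

Suppose that $c_n\asymp a^n$ or $\tau=0$. If $z_0\cdots z_{j-1}$ avoids $1$, then $S_j\varphi(z)$ equals either $\tau\log(c_t/c_{t+j})$ for some $t\geq0$, or $-\tau j\log a$. So, uniformly in such $z$ and $j$,
\begin{equation}\label{run}
S_j\varphi(z)=-\tau j\log a+O(1).
\end{equation}
Let $x\in X$ and $u=x_0\cdots x_{n-1}$. Locating the nearest $1$ on each side of $u$ in the natural extension gives
$$\mu[u]=\sum_{v,v'}\mu[1vuv'1],$$
where $v,v'$ run over the words avoiding $1$, possibly empty, for which $1vuv'1$ is allowable. For $z\in[1vuv'1]$,
$$S_{|1vuv'|}\varphi(z)=S_n\varphi(x)-\tau(|v|+|v'|)\log a+O(1).$$
Indeed, the initial $1$ contributes $0$, and the letters of $u$ up to its last $1$, if it has one, contribute equally for $z$ and $x$. The estimate (\ref{run}) applies to the rest of $u$, to $v$ and to $v'$. Now (\ref{cyl}) yields
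$$\mu[u]\asymp\lambda^{-n}e^{S_n\varphi(x)}\sum_{v,v'}(\lambda a^\tau)^{-|v|-|v'|}.$$
The last sum is positive because $A$ is irreducible, and finite because $\mu[u]\leq1$. It depends only on $x_0$ and $x_{n-1}$, so it takes finitely many values. Hence $\mu$ is Gibbs for $\varphi$.

Conversely, let $\tau>0$ and let $\mu$ be Gibbs for some $f\in C(X)$, with constant $P$. Since $B$ is not nilpotent, $X_B$ contains a periodic point $u^\infty$. Extend $u$ to a return word $vuv'$. Then $vu^kv'$ is a return word for each $k\geq1$, of length $n=|v|+|v'|+k|u|$. The Gibbs property and the boundedness of $f$ give
$$\mu[1]\,c_n^{-\tau}\lambda^{-n-1}=\mu[1vu^kv'1]\asymp\mu[u^k]\asymp e^{k(S_{|u|}f(u^\infty)-|u|P)}.$$
So $\log c_n=\gamma n+O(1)$ along an arithmetic progression, for some $\gamma$. Since $\log c_{n+1}-\log c_n\to\log a$, this estimate extends to all $n$, and $\gamma=\log a$. This proves (d).

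If $B$ is irreducible, it has a positive eigenvector with eigenvalue $a$, so $b_n\asymp a^n$. Thus (f) follows from Lemma \ref{count} and (d).

\subsection{Proof of (2)(c) and (e)}
For $\mu$-almost every two-sided point $x$, each time $t$ lies in one block $1w$, at a position $0\leq j\leq|w|$. Put $s_t=(w,j)$, and note that $s_t$ determines $x_t$. Since the return words are independent, $(s_t)$ is a stationary Markov chain. Its transition matrix $Q$ moves $(w,j)$ to $(w,j+1)$ if $j<|w|$, and moves $(w,|w|)$ to $(w',0)$ with probability $p(w')$. Its stationary vector is $q(w,j)=\mu[1]p(w)$.

The chain is irreducible, and its period divides $|w|+1$ for every return word $w$. The period therefore divides the length of every closed path through $1$ in the graph of $A$. As $A$ is primitive, the chain is aperiodic.

Let $C$ and $D$ run over finite partitions measurable with respect to $(x_t)_{t\leq0}$ and $(x_t)_{t\geq k}$, respectively. By the Markov property,
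$$\mu(C\cap D)-\mu(C)\mu(D)=\sum_{s,s'}\mu(C\mid s_0=s)\,q(s)\bigl(Q^k(s,s')-q(s')\bigr)\mu(D\mid s_k=s'),$$
and so
\begin{equation}\label{beta}
\sum_{C,D}|\mu(C\cap D)-\mu(C)\mu(D)|\leq\sum_sq(s)\sum_{s'}|Q^k(s,s')-q(s')|.
\end{equation}
The right side tends to $0$ by Theorem \ref{markov} and dominated convergence. Theorem \ref{wb} gives (e).

A tail event is measurable with respect to $(x_t)_{t\geq k}$ for every $k$. By (\ref{beta}) and stationarity it is independent of every cylinder, hence of itself, so it has measure $0$ or $1$. This is (c), and the proof of Theorem \ref{thm} is complete. \qed

\section{An example for Theorem \ref{thm}}\label{ex}
\begin{example}\label{example}
The carpet of \cite[Example 5.1]{Y} has $l=3$, $m=2$ and
$$A=\begin{bmatrix}0&1&0\\1&1&1\\1&0&1\end{bmatrix}.$$
The return words are $2^i3^j$ with $i\geq1$ and $j\geq0$, so $N_n=n$ and $a=1$. Under $\mu$ each return word of length $n$ has probability $n^{-\tau}\lambda^{-n-1}$, where
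$$\sum_{n\geq1}n^{1-\tau}\lambda^{-n-1}=1.$$
For $0<\tau<1$, Theorem \ref{thm} shows that $\mu$ is Bernoulli and not Gibbs. The measure of full dimension corresponds to $\tau=1-\log_32$, and for this value the dimension of the carpet is $\log_2\lambda$ by \cite[Corollary 2.7]{Y}. In \cite{Y} the Bernoulli property of this measure needs a separate estimate of the variations of a $g$-function.

For $\tau=0$ we get $\lambda=2$, and $\mu$ is the Shannon--Parry measure. It is Gibbs although $c_n$ is unbounded, which accounts for the exception in (d).
\end{example}

\begin{thebibliography}{99}
\bibitem{Ab} L. M. Abramov, \emph{The entropy of a derived automorphism}, Dokl. Akad. Nauk SSSR 128 (1959).
\bibitem{Al} N. Alibabaei, \emph{Exact Hausdorff dimension of some sofic self-affine fractals}, arXiv:2412.05805.
\bibitem{B} T. Bedford, \emph{Crinkly curves, Markov partitions and dimension}, Ph.D. thesis, University of Warwick, 1984.
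\bibitem{CP} B. Call and K. Park, \emph{Bernoulli property of subadditive equilibrium states}, arXiv:2109.10721.
\bibitem{D} R. Durrett, \emph{Probability: Theory and Examples}, 5th ed., Cambridge University Press, 2019.
\bibitem{F} D.-J. Feng, \emph{Equilibrium states for factor maps between subshifts}, Adv. Math. 226 (2011); arXiv:0909.4250.
\bibitem{FO} N. A. Friedman and D. S. Ornstein, \emph{On isomorphism of weak Bernoulli transformations}, Adv. Math. 5 (1970).
\bibitem{GP} D. Gatzouras and Y. Peres, \emph{The variational principle for Hausdorff dimension: a survey}, in Ergodic Theory of $\mathbb{Z}^d$ Actions, Cambridge University Press, 1996.
\bibitem{HKMM} F. Haydarov, S. Kadyrov, M. Makhmudov and K. Mamayusupov, \emph{Effective intrinsic ergodicity for renewal-type potentials on $S$-gap shifts}, arXiv:2606.17031.
\bibitem{H} F. Hofbauer, \emph{Examples for the nonuniqueness of the equilibrium state}, Trans. Amer. Math. Soc. 228 (1977).
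\bibitem{KP} R. Kenyon and Y. Peres, \emph{Hausdorff dimensions of sofic affine-invariant sets}, Israel J. Math. 94 (1996).
\bibitem{KSW} T. Kucherenko, M. Schmoll and C. Wolf, \emph{Ergodic theory on coded shift spaces}, arXiv:2310.18855.
\bibitem{Mc} C. McMullen, \emph{The Hausdorff dimension of general Sierpi\'nski carpets}, Nagoya Math. J. 96 (1984).
\bibitem{Mo} I. D. Morris, \emph{Totally ergodic generalised matrix equilibrium states have the Bernoulli property}, arXiv:2011.11497.
\bibitem{P} K. Petersen, \emph{Ergodic Theory}, Cambridge University Press, 1983.
\bibitem{PQS} K. Petersen, A. Quas and S. Shin, \emph{Measures of maximal relative entropy}, Ergodic Theory Dynam. Systems 23 (2003); arXiv:math/0203072.
\bibitem{S} S. Shin, \emph{Measures that maximize weighted entropy for factor maps between subshifts of finite type}, Ergodic Theory Dynam. Systems 21 (2001).
\bibitem{W} P. Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.
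\bibitem{Wcom} P. Walters, \emph{Relative pressure, relative equilibrium states, compensation functions and many-to-one codes between subshifts}, Trans. Amer. Math. Soc. 296 (1986).
\bibitem{Y} Y. Yayama, \emph{Dimensions of compact invariant sets of some expanding maps}, Ergodic Theory Dynam. Systems 29 (2009); arXiv:0801.2992, whose numbering we follow.
\bibitem{Y2} Y. Yayama, \emph{Existence of a measurable saturated compensation function between subshifts and its applications}, arXiv:0906.4989.
\end{thebibliography}
\end{document}
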